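\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\p}{\partial}

\begin{document}

\title[An elementary proof of eigenfunction bounds]{An elementary proof of eigenfunction bounds for semiclassical operators with double characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp bounds of Krupchyk and Uhlmann for low lying eigenfunctions of non-self-adjoint semiclassical operators with double characteristics. The only estimate for pseudodifferential operators that enters is their continuity on the Schwartz space. The proof works in every dimension and requires no sign condition on the principal symbol.
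\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider a Schr\"odinger operator $-h^2\Delta+V(x)$ on $\R^n$ whose potential $V\ge 0$ has a single non-degenerate well, with $V(0)=0$. Its eigenfunctions of energy $\mathcal{O}(h)$, called low lying, are concentrated within a distance $\mathcal{O}(h^{1/2})$ of the origin and, when normalized in $L^2$, have height $\mathcal{O}(h^{-n/4})$, see \cite{Simon}, \cite{Helffer_Sjostrand}, \cite{Dimassi_Sjostrand}. Krupchyk and Uhlmann \cite{KU} showed that the same bound holds for a class of pseudodifferential operators with complex valued symbols, for which WKB approximations of the eigenfunctions are not known in general. The purpose of this note is to derive their theorem from integration by parts, the mean value theorem and Fourier inversion.

The operators in question are
\begin{equation}
\label{eq_P}
P=\Op_h^w(p_0)+h\Op_h^w(p_1)\quad\text{on}\quad \R^n,\quad n\ge 1,\quad 0<h\le 1,
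\end{equation}
with the Weyl quantization given by
\begin{equation}
\label{eq_weyl}
\Op_h^w(p)u(x)=\frac{1}{(2\pi h)^n}\iint e^{\frac{i}{h}(x-y)\cdot\xi}\,p\Big(\frac{x+y}{2},\xi\Big)u(y)\,dy\,d\xi .
\end{equation}
We write $X=(x,\xi)\in\R^{2n}$ and $\langle X\rangle=(1+|X|^2)^{1/2}$. The symbols $p_0(X)$ and $p_1(X;h)$ are complex valued and smooth in $X$, and only $p_1$ may depend on $h$. We require that, uniformly in $X$ and $h$,
\begin{equation}
\label{eq_ass_der}
\p^\alpha p_0(X)=\mathcal{O}_\alpha(1),\quad \p^\alpha p_1(X;h)=\mathcal{O}_\alpha(1),\quad |\alpha|\ge 2,
\end{equation}
and
\begin{equation}
\label{eq_ass_p1}
p_1(0;h)=\mathcal{O}(1),\quad \nabla p_1(0;h)=\mathcal{O}(1).
\end{equation}
The principal symbol is assumed to be doubly characteristic at the origin,
\begin{equation}
\label{eq_ass_double}
p_0(0)=0,\quad \nabla p_0(0)=0,
\end{equation}
and to satisfy, for some $c>0$,
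\begin{equation}
\label{eq_ass_ell}
|p_0(X)|\ge c|X|^2,\quad X\in\R^{2n}.
\end{equation}

This class contains the operators of \cite{KU}. There $n\ge 2$, and in place of \eqref{eq_ass_ell} it is assumed that $\Re p_0>0$ away from the origin, that the Hessian of $\Re p_0$ at the origin is positive definite, and that $\Re p_0(X)\ge \langle X\rangle^2/C$ for $|X|\ge C$. The function $\Re p_0(X)/|X|^2$ is then continuous and positive on $\R^{2n}\setminus\{0\}$, with positive lower limits at $0$ and at infinity, and so \eqref{eq_ass_ell} holds. Condition \eqref{eq_ass_p1} is implicit in \cite{KU}, where it is used through the uniform bounds $p_1=\mathcal{O}(\langle X\rangle^2)$ and $\nabla p_1=\mathcal{O}(\langle X\rangle)$. Without it, an eigenvalue of any size could be absorbed into $hp_1$.

\medskip

\textbf{Example.} Let $V\in C^\infty(\R^n;\C)$ have bounded derivatives of all orders $\ge 2$, with $V(0)=0$ and $\nabla V(0)=0$. Suppose that $|V(x)|\ge |x|^2/C$ and $|\arg V(x)|\le\theta<\pi$ for $x\ne 0$. Then
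\[
\big||\xi|^2+V(x)\big|\ge \cos(\theta/2)\,\big(|\xi|^2+|V(x)|\big),
\]
so that $-h^2\Delta+V$ satisfies our assumptions, although $\Re V$ may change sign.

\medskip

If $Pu=\lambda u$ with $\lambda=\mathcal{O}(h)$, we may replace $p_1$ by $p_1-\lambda/h$. It is therefore enough to treat the equation $Pu=0$, which we understand in the sense of tempered distributions. The following statement contains \cite[Theorem 1.1]{KU}.

\begin{thm}
\label{thm_main}
Let \eqref{eq_ass_der}--\eqref{eq_ass_ell} hold. There are constants $h_0>0$ and $C>0$ such that, for $0<h\le h_0$, every solution $u\in L^2(\R^n)$ of $Pu=0$ with $\|u\|_{L^2}=1$ satisfies
\begin{equation}
\label{eq_main_infty}
\|u\|_{L^\infty}\le Ch^{-\frac n4},
\end{equation}
and more generally,
\begin{equation}
\label{eq_main_p}
\|u\|_{L^p}\le Ch^{\frac{n}{2p}-\frac n4},\quad 1\le p\le\infty .
\end{equation}
\end{thm}

The same argument yields \cite[Corollary 1.2]{KU}, with a single $h_0$ for all orders of differentiation.

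\begin{cor}
\label{cor_main}
For $h$ and $u$ as in Theorem \ref{thm_main}, the function $u$ belongs to the Schwartz space $\mathcal{S}(\R^n)$, and
\begin{equation}
\label{eq_cor}
\big\|(h^{-1/2}x)^\alpha(h^{1/2}\p_x)^\beta u\big\|_{L^\infty}\le C_{\alpha\beta}\,h^{-\frac n4},\quad \alpha,\beta\in\N^n,
\end{equation}
where $C_{\alpha\beta}$ does not depend on $h$ or $u$.
\end{cor}

\textbf{Example.} As observed in \cite{KU}, the harmonic oscillator shows that these powers of $h$ cannot be improved: take $p_0=|X|^2$, $p_1=-n$ and $u=(\pi h)^{-n/4}e^{-|x|^2/(2h)}$.

\medskip

\textbf{Remark.} The proof in \cite{KU} first localizes $u$ to $|X|\le Ch^\delta$, $\delta<1/2$, by a parametrix construction and Beals's theorem. It then combines the sharp G{\aa}rding inequality, in a second semiclassical parameter, with commutator estimates for the powers of the quadratic part of $p_0$, and ends with a parametrix in the Shubin calculus and Sobolev embedding. It is mentioned there, without details, that the analysis of Tataru \cite{Tataru} could be used instead. White \cite{White} later obtained \eqref{eq_main_p} for analytic symbols whose quadratic part is only partially elliptic, by deforming exponential weights on the FBI transform side. His theorem and Theorem \ref{thm_main} do not contain one another.

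\medskip

The idea of our proof is as follows. The dilation by $h^{1/2}$ turns $Pu=0$ into an equation $\Op_1^w(a)v=0$, where, uniformly in $h$, the symbol has size $|Z|^2$ at a distant point $Z$ of phase space, while its derivatives are only $\mathcal{O}(|Z|)$. We test this equation against a wave packet centered at $Z$ and divide by the \emph{number} $a(Z)$. The result is the exact identity \eqref{eq_key}: the pairing of $v$ with the packet equals $|Z|^{-1}$ times its pairing with another packet having the same center. Repeating the identity shows that these pairings decay rapidly in $Z$, and Fourier inversion gives the pointwise bounds. Since we never invert the \emph{function} $a$, we need no parametrix, composition formula or $L^2$ boundedness theorem. No positivity is used either.

The ingredients have well known precedents. The dilation is standard in the harmonic approximation \cite{Simon} and also appears in \cite{KU}. The iteration is a phase space version of H\"ormander's proof of microlocal elliptic regularity for differential operators \cite[Theorem 8.3.1]{Hormander}, in which the transposed equation is solved approximately by a finite Neumann series. Wave packets were used to study pseudodifferential operators by C\'ordoba and Fefferman \cite{Cordoba_Fefferman}, and expanding the symbol about the center of a packet is a familiar device, see \cite{Tataru}, \cite{Kato_Ito}. Our last step is the usual characterization of $\mathcal{S}(\R^n)$ by the short-time Fourier transform \cite[Section 11.2]{Grochenig}. For elliptic symbols in the Shubin classes, the decay that we prove is classical and is obtained from a parametrix, see \cite[Section 25]{Shubin}, and \cite{Schulz_Wahlberg} for microlocal versions. Our symbol $a$ need not lie in those classes, as its higher derivatives need not decay. None of these results is invoked in the proof.

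In Subsection \ref{sub_scaling} we rescale the equation. The decay estimate is Proposition \ref{prop_decay} in Subsection \ref{sub_testing}, and in Subsection \ref{sub_concluding} we deduce Theorem \ref{thm_main} and Corollary \ref{cor_main} from it.

\section{Proof of Theorem \ref{thm_main}}

We write $b^w=\Op_1^w(b)$ and $(f,g)=\int f\overline{g}\,dx$. All constants are independent of $h$ and $u$.

\subsection{Rescaling the equation}
\label{sub_scaling}

Let $Pu=0$ with $\|u\|_{L^2}=1$, and put
\begin{equation}
\label{eq_scaling}
v(x)=h^{\frac n4}u(h^{1/2}x),\quad a(X)=h^{-1}p_0(h^{1/2}X)+p_1(h^{1/2}X;h).
\end{equation}
Then $\|v\|_{L^2}=1$, and dilating $x$, $y$, $\xi$ by $h^{1/2}$ in \eqref{eq_weyl} gives $a^wv=0$. The formal adjoint of $a^w$ is $\overline{a}^{\,w}$, so this means that
\begin{equation}
\label{eq_weak}
(v,\overline{a}^{\,w}f)=0,\quad f\in\mathcal{S}(\R^n).
\end{equation}

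We need two properties of $a$. First, \eqref{eq_ass_der} gives $\p^\alpha a=\mathcal{O}_\alpha(1)$ for $|\alpha|\ge 2$, while \eqref{eq_ass_double} and \eqref{eq_ass_p1} give $\nabla a(0)=h^{1/2}\nabla p_1(0;h)=\mathcal{O}(1)$. Hence
\begin{equation}
\label{eq_a_upper}
|\p^\alpha a(X)|\le C_\alpha\langle X\rangle,\quad |\alpha|\ge 1 .
\end{equation}
Second, $|p_1(X;h)|\le C\langle X\rangle^2$ by \eqref{eq_ass_der} and \eqref{eq_ass_p1}, so \eqref{eq_ass_ell} gives
\[
|a(X)|\ge c|X|^2-C(1+h|X|^2).
\]
We may thus fix $h_0\in(0,1]$ and $R\ge 1$ such that
\begin{equation}
\label{eq_a_lower}
|a(X)|\ge \frac c2\,|X|^2,\quad |X|\ge R,\quad 0<h\le h_0 .
\end{equation}
From now on $0<h\le h_0$.

\subsection{Testing the equation against wave packets}
\label{sub_testing}

Call a family of symbols $b\in C^\infty(\R^{2n})$ bounded in $S(\langle X\rangle^2)$ if $|\p^\alpha b(X)|\le C_\alpha\langle X\rangle^2$ for all $\alpha$, with the same constants for the whole family. The next lemma is the textbook continuity of Weyl operators on the Schwartz space, see \cite[Chapter 4]{Zworski}. We include the proof to exhibit the uniformity.

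\begin{lem}
\label{lem_schwartz}
If $b$ ranges over a bounded family in $S(\langle X\rangle^2)$ and $g$ over a bounded subset of $\mathcal{S}(\R^n)$, then $b^wg$ stays in a bounded subset of $\mathcal{S}(\R^n)$.
\end{lem}

\begin{proof}
Given $K\in\N$, choose an integer $L$ with $2L\ge K+n+3$. Replacing $y$ by $x+y$ in \eqref{eq_weyl} and integrating by parts, first in $y$ and then in $\xi$, we get $b^wg(x)=(2\pi)^{-n}\iint e^{-iy\cdot\xi}F\,dy\,d\xi$, where
\[
F=\langle y\rangle^{-2L}(1-\Delta_\xi)^L\Big(\langle\xi\rangle^{-2L}(1-\Delta_y)^L\big[b(x+y/2,\xi)\,g(x+y)\big]\Big).
\]
We have $\langle (x+y/2,\xi)\rangle\le 2\langle x+y\rangle\langle y\rangle\langle\xi\rangle$ and $\langle x\rangle\le 2\langle x+y\rangle\langle y\rangle$. Leibniz's rule therefore gives, uniformly in $b$ and $g$,
\[
|\p_x^\beta F|\le C_{\beta,L}\big(\langle x+y\rangle\langle y\rangle\langle\xi\rangle\big)^{2-2L}\le C'_{\beta,L}\langle x\rangle^{-K}\langle y\rangle^{-n-1}\langle\xi\rangle^{-n-1}.
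\]
Integrating in $y$ and $\xi$, we obtain $\p^\beta b^wg(x)=\mathcal{O}_{\beta,K}(\langle x\rangle^{-K})$.
\end{proof}

For $Z=(z,\zeta)\in\R^{2n}$, the wave packet with center $Z$ and profile $g\in\mathcal{S}(\R^n)$ is
\[
T_Zg(x)=e^{i(x-z)\cdot\zeta}g(x-z).
\]
The operator $T_Z$ preserves the $L^2$ norm. The substitution $(x,y,\xi)\mapsto(x+z,y+z,\xi+\zeta)$ in \eqref{eq_weyl} shows that
\begin{equation}
\label{eq_translation}
b^w\,T_Z=T_Z\,\big(b(Z+\cdot)\big)^w .
\end{equation}

\begin{prop}
\label{prop_decay}
For every $g\in\mathcal{S}(\R^n)$ and $N\in\N$, we have
\begin{equation}
\label{eq_decay}
|(v,T_Zg)|\le C_{g,N}\langle Z\rangle^{-N},\quad Z\in\R^{2n}.
\end{equation}
\end{prop}

\begin{proof}
Since $|(v,T_Zg)|\le\|g\|_{L^2}$, we may assume that $|Z|\ge R$. Define a symbol $b_Z$ by
\[
b_Z(X)=\frac{|Z|}{\overline{a}(Z)}\,\big(\overline{a}(Z)-\overline{a}(Z+X)\big).
\]
The first factor is $\mathcal{O}(|Z|^{-1})$ by \eqref{eq_a_lower}. For $|\alpha|\ge1$ and $0\le t\le 1$, \eqref{eq_a_upper} gives $(\p^\alpha a)(Z+tX)=\mathcal{O}_\alpha(|Z|\langle X\rangle)$. Thus the derivatives of the second factor are $\mathcal{O}_\alpha(|Z|\langle X\rangle)$, and by the mean value theorem the factor itself is $\mathcal{O}(|Z|\langle X\rangle^2)$. It follows that the symbols $b_Z$, for $|Z|\ge R$ and $0<h\le h_0$, form a bounded family in $S(\langle X\rangle^2)$.

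By the definition of $b_Z$ and \eqref{eq_translation},
\[
\overline{a}^{\,w}T_Zf=\overline{a}(Z)\,T_Z\big(f-|Z|^{-1}b_Z^wf\big),\quad f\in\mathcal{S}(\R^n).
\]
The left hand side is orthogonal to $v$ by \eqref{eq_weak}. As $a(Z)\neq 0$, we obtain
\begin{equation}
\label{eq_key}
(v,T_Zf)=|Z|^{-1}(v,T_Z\,b_Z^wf),\quad f\in\mathcal{S}(\R^n).
\end{equation}
We apply \eqref{eq_key} to $f=g,\ b_Z^wg,\ \dots,\ (b_Z^w)^{N-1}g$ in turn, and then use the Cauchy--Schwarz inequality:
\[
|(v,T_Zg)|=|Z|^{-N}\big|(v,T_Z(b_Z^w)^Ng)\big|\le |Z|^{-N}\|(b_Z^w)^Ng\|_{L^2}.
\]
By $N$ applications of Lemma \ref{lem_schwartz}, the functions $(b_Z^w)^Ng$ are bounded in $\mathcal{S}(\R^n)$, and hence in $L^2(\R^n)$, uniformly in $Z$ and $h$. This proves \eqref{eq_decay}.
\end{proof}

\subsection{Concluding by Fourier inversion}
\label{sub_concluding}

Fix a real valued $g\in C_0^\infty(\R^n)$ with $g(y)=1$ for $|y|<1$. For each $z\in\R^n$, the function
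\[
\zeta\mapsto (v,T_{(z,\zeta)}g)=\int e^{-iy\cdot\zeta}g(y)v(z+y)\,dy
\]
is the Fourier transform of $g\,v(z+\cdot)\in L^1(\R^n)$, and it decays rapidly by Proposition \ref{prop_decay}. Hence $v$ is smooth, after modification on a null set, and
\[
v(z+y)=(2\pi)^{-n}\int e^{iy\cdot\zeta}\,(v,T_{(z,\zeta)}g)\,d\zeta,\quad |y|<1 .
\]
Let $K\in\N$ and $\beta\in\N^n$. Differentiating at $y=0$ and using \eqref{eq_decay} with $N=K+|\beta|+n+1$, we get
\[
|\p^\beta v(z)|\le C_{g,N}\int|\zeta|^{|\beta|}\langle(z,\zeta)\rangle^{-N}d\zeta\le C_{\beta,K}\langle z\rangle^{-K}.
\]
Taking $K=|\alpha|+n+1$, we see that $\|x^\alpha\p^\beta v\|_{L^p}\le C_{\alpha\beta}$ for all $1\le p\le\infty$. Finally, by \eqref{eq_scaling},
\[
\big\|(h^{-1/2}x)^\alpha(h^{1/2}\p_x)^\beta u\big\|_{L^p}=h^{\frac{n}{2p}-\frac n4}\|x^\alpha\p^\beta v\|_{L^p}\le C_{\alpha\beta}\,h^{\frac{n}{2p}-\frac n4}.
\]
The case $\alpha=\beta=0$ is Theorem \ref{thm_main}, and the case $p=\infty$ is Corollary \ref{cor_main}. \qed

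\end{document}
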